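\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\conn}{\mathsf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Laguerre Ensemble: Correlators from Orthogonality Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formul\ae\ of Gisonni, Grava and Ruzza for the connected correlators of the Laguerre Unitary Ensemble with arbitrary positive and negative powers. Their cyclic structure follows from the fact that a polynomial of degree less than $N$ is determined by its scalar products with such polynomials. Their explicit coefficients, both at zero and at infinity, follow from a rescaling of the matrix and from a single Laguerre integral. No Riemann--Hilbert problem, Lax pair or determinantal correlation function is needed.
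\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{The Laguerre Unitary Ensemble (LUE) and its correlators}

Fix an integer $N\geq1$ and let $\langle\,\cdot\,\rangle$ be the average over positive definite hermitian $N\times N$ matrices with respect to the normalized measure proportional to
\[
{\det}^{\alpha}X\,\e^{-\tr X}\,\dd X,\qquad \operatorname{Re}\alpha>-1.
\]
The joint distribution of the eigenvalues $t_1,\dots,t_N>0$ is proportional to
\begin{equation}\label{eigen}
\prod_{a<b}(t_a-t_b)^2\prod_{a=1}^N\dd\mu(t_a),
\end{equation}
with $\dd\mu(t)=t^\alpha\e^{-t}\dd t$, see \cite{F}. The \emph{connected correlators} $\langle\tr X^{k_1}\cdots\tr X^{k_r}\rangle_\conn$, for $k_i\in\mathbb Z$, are the joint cumulants of the traces $\tr X^{k_i}$.

Each correlator converges for $\operatorname{Re}\alpha$ large enough, and is a rational function of $\alpha$. Indeed, expanding the integrand in monomials writes any moment of the traces as a ratio of finite linear combinations of products $\prod_{a=1}^N\Gamma(\alpha+m_a)$ with $m_a\in\mathbb Z$. We identify correlators with these rational functions, which provide their analytic continuation in $\alpha$.

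Given $r=r_++r_-$, put $\sigma_i=+$ for $i\leq r_+$ and $\sigma_i=-$ for $i>r_+$, and consider the generating series
\begin{equation}\label{C}
C_{r_+,r_-}(x_1,\dots,x_r):=(-1)^{r_-}\sum_{k_1,\dots,k_r\geq1}
\frac{\langle\tr X^{\sigma_1k_1}\cdots\tr X^{\sigma_rk_r}\rangle_\conn}{x_1^{\sigma_1k_1+1}\cdots x_r^{\sigma_rk_r+1}}.
\end{equation}
With $(p)_j:=p(p+1)\cdots(p+j-1)$, define $A_0(N,M):=N$ and
\begin{equation}\label{AB}
\begin{aligned}
A_\ell(N,M)&:=\frac1\ell\sum_{j=0}^{\ell-1}(-1)^j\frac{(N-j)_\ell(M-j)_\ell}{j!\,(\ell-1-j)!},&&\ell\geq1,\\
B_\ell(N,M)&:=\sum_{j=0}^{\ell}(-1)^j\frac{(N-j)_\ell(M-j)_\ell}{j!\,(\ell-j)!},&&\ell\geq0.
\end{aligned}
\end{equation}
Our aim is an elementary proof of the following result.

\begin{shaded}
\begin{theorem}[Gisonni, Grava and Ruzza {\cite[Theorem 1.1]{GGR1}}]\label{thm}
Let $M=N+\alpha$ and
\begin{align*}
R_+(x)&:=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\sum_{\ell\geq0}\frac1{x^{\ell+1}}
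\begin{pmatrix}\ell A_\ell(N,M)&B_\ell(N+1,M+1)\\-NMB_\ell(N,M)&-\ell A_\ell(N,M)\end{pmatrix},\\
R_-(x)&:=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\sum_{\ell\geq0}\frac{x^\ell}{(\alpha-\ell)_{2\ell+1}}
\begin{pmatrix}(\ell+1)A_\ell(N,M)&-B_\ell(N+1,M+1)\\NMB_\ell(N,M)&-(\ell+1)A_\ell(N,M)\end{pmatrix}.
\end{align*}
Then
\begin{equation}\label{main1}
C_{1,0}(x)=\frac1x\int_x^\infty\bigl[(R_+(y))_{11}-1\bigr]\dd y,\qquad
C_{0,1}(x)=\frac1x\int_0^x\bigl[1-(R_-(y))_{11}\bigr]\dd y,
\end{equation}
and, for all $r=r_++r_-\geq2$,
\begin{equation}\label{main2}
C_{r_+,r_-}(x_1,\dots,x_r)=-\sum_{(i_1,\dots,i_r)\in\mathcal C_r}
\frac{\tr\bigl(R_{\sigma_{i_1}}(x_{i_1})\cdots R_{\sigma_{i_r}}(x_{i_r})\bigr)-\delta_{r,2}}
{(x_{i_1}-x_{i_2})\cdots(x_{i_{r-1}}-x_{i_r})(x_{i_r}-x_{i_1})},
\end{equation}
where $\mathcal C_r$ is the set of $r$-cycles on $\{1,\dots,r\}$.
\end{theorem}
\end{shaded}

All series here are formal power series in the variables $u_i:=x_i^{-\sigma_i}$, with coefficients in $\mathbb Q(\alpha)$. The integrals in \eqref{main1} are taken term by term, and \eqref{main2} holds in the field of fractions of this ring of series. The formul\ae\ for $C_{2,0}$, $C_{1,1}$ and $C_{0,2}$, listed separately in \cite{GGR1}, are the case $r=2$ of \eqref{main2}.

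\subsection{Earlier proofs and the present one}

Theorem \ref{thm} has two parts. The first is a cyclic formula for the cumulants of resolvents, valid for any weight, in terms of a $2\times2$ matrix $R(x)$. The second is the expansion of $R(x)$ for the Laguerre weight.

In \cite{GGR1} the first part is derived from the Riemann--Hilbert problem for orthogonal polynomials, through isomonodromic deformation equations and residue formul\ae. The same authors later gave a more direct argument, again based on the Riemann--Hilbert problem, in the revised arXiv version of \cite{GGR2}. An older route, due to Berg\`ere \cite{B}, first establishes a determinantal formula in $2r$ variables for ratios of characteristic polynomials (see also \cite{FS,BDS}); one then takes a confluent limit, removes the double poles and extracts the connected part. Recently Yang, Zhao and Zhou \cite{YZZ} gave a proof from the determinantal correlation functions, in which the cumulants become sums over set partitions of cyclic integrals, evaluated by auxiliary recursions. For positive powers there are also approaches through integrable hierarchies \cite{DY,YZ}.

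Here the first part rests on one scalar identity, Lemma \ref{lemkey}, whose proof is the observation that both sides are polynomials of degree less than $N$ with the same scalar products. The identity itself is known. Up to a gauge factor it is the rule $\delta_zK(x,y)=-K(x,z)K(z,y)$ of Berg\`ere and Eynard \cite[Section 2.3]{BE}, who \emph{define} the insertion operator $\delta_z$ by its action on the solutions of a differential system. An equivalent integral identity is obtained from Christoffel--Darboux sums in \cite[Section 3]{YZZ}. We also borrow the induction by insertion into cycles from \cite{BE,BDY}, the deformation of the weight from \cite{GGR2}, and the kernel $K$ from \cite{B}. Lemma \ref{lemrank} is the classical mixed Christoffel--Darboux formula, and the one-point formula \eqref{W1} is standard, cf.\ \cite{YZZ}.

For the second part, \cite{GGR1} multiplies asymptotic series entry by entry at infinity. The expansion at zero is then found by deriving third order differential equations for the entries and matching three recursions and their initial data. We need only the integral $\int t^k\pi_n(t)^2\dd\mu(t)$, where $\pi_n$ is a monic Laguerre polynomial. It is the $n$th finite difference of a product. Writing out this difference gives $R_+$, and applying the Leibniz rule to it gives $R_-$. The resulting symmetry $k\mapsto-k-1$ is also known: it goes back to Pasternack's relation for the hydrogen atom \cite{P}, and for LUE moments it is the reciprocity law of \cite{CMSV,CMOS}. What we claim is therefore the shorter derivation, and no new formula.

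\subsection*{Organization of the paper}
Sections \ref{seckernel} and \ref{seccyclic} establish the cyclic formula for a general weight. Section \ref{seclaguerre} treats the Laguerre weight and concludes the proof.

\section{Proof of Theorem \ref{thm}}

We subtract from $1/(x-t)$ its orthogonal projection onto the polynomials of degree less than $N$. The remainder $K(x,t)$ factorizes (Lemma \ref{lemrank}) and satisfies a closed deformation equation (Lemma \ref{lemkey}). These two facts give the cumulants
\[
W_r(x_1,\dots,x_r):=\Bigl\langle\tr\frac1{x_1-X}\cdots\tr\frac1{x_r-X}\Bigr\rangle_\conn
\]
(Proposition \ref{propcyclic}), which we then expand using Lemmas \ref{lemscale} and \ref{lemintegral}. Until the last step $\alpha>-1$ is real, and the variables $x,y,z,x_i$ are real and negative.

Besides \eqref{eigen}, we quote only two textbook facts about orthogonal polynomials \cite[Sections 2.2 and 5.1]{S}, namely Heine's formula \eqref{heine} and Rodrigues' formula \eqref{rodrigues}.

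\subsection{Orthogonal polynomials and the deformation equation}\label{seckernel}

\subsubsection{The kernel}
In Sections \ref{seckernel} and \ref{seccyclic}, $\mu$ is any positive measure on $(0,\infty)$ with infinite support and finite moments, and averages refer to \eqref{eigen}. Let $\pi_n$ be its monic orthogonal polynomials, $h_n:=\int\pi_n^2\,\dd\mu$, and let $\PP_n$ be the space of polynomials in $t$ of degree less than $n$. Set
\begin{equation}\label{qG}
q_n(x):=\frac1{h_n}\int\frac{\pi_n(t)}{x-t}\,\dd\mu(t),\qquad
G_n(x):=\frac1{h_n}\int\frac{\pi_n(t)^2}{x-t}\,\dd\mu(t)=\pi_n(x)q_n(x).
\end{equation}
The last equality holds because $(\pi_n(x)-\pi_n(t))/(x-t)\in\PP_n$ is orthogonal to $\pi_n$. Define
\[
P(x,t):=\sum_{n=0}^{N-1}q_n(x)\pi_n(t),\qquad K(x,t):=\frac1{x-t}-P(x,t).
\]
As a function of $t$, $P(x,t)$ is the orthogonal projection of $1/(x-t)$ onto $\PP_N$. Hence
\begin{equation}\label{orth}
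\int K(x,t)\,p(t)\,\dd\mu(t)=0\qquad\text{for all }p\in\PP_N.
\end{equation}

\begin{lemma}\label{lemrank}
With $\beta:=h_N/h_{N-1}$ we have
\begin{equation}\label{rank}
(x-t)K(x,t)=q_{N-1}(x)\pi_N(t)-\beta\,q_N(x)\pi_{N-1}(t).
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $1+(t-x)P(x,t)$, a polynomial in $t$ of degree at most $N$ in which $t^N$ has coefficient $q_{N-1}(x)$. By \eqref{orth} it is orthogonal to $\PP_{N-1}$. Since $(x-t)\pi_{N-1}(t)+\pi_N(t)\in\PP_N$, its scalar product with $\pi_{N-1}$ is $-\int K(x,t)\pi_N(t)\,\dd\mu(t)=-h_Nq_N(x)$. Thus \eqref{rank} is its expansion in the basis $\pi_0,\dots,\pi_N$.
\end{proof}

The right side of \eqref{rank} is a row vector times a column vector. Multiplying them in the opposite order, we define
\begin{equation}\label{R}
R(x):=\begin{pmatrix}\pi_N(x)\\-\beta\pi_{N-1}(x)\end{pmatrix}
\begin{pmatrix}q_{N-1}(x)&q_N(x)\end{pmatrix}
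=\begin{pmatrix}R_{11}(x)&G_N(x)\\-\beta G_{N-1}(x)&1-R_{11}(x)\end{pmatrix}.
\end{equation}
The second form uses \eqref{qG} and $\tr R(x)=1$, which is \eqref{rank} at $t=x$. In the trace of a product of such matrices each row meets the next column, so for distinct $x_1,\dots,x_r$, $r\geq2$,
\begin{equation}\label{trace}
K(x_1,x_2)K(x_2,x_3)\cdots K(x_r,x_1)=\frac{\tr\bigl(R(x_1)\cdots R(x_r)\bigr)}{(x_1-x_2)(x_2-x_3)\cdots(x_r-x_1)}.
\end{equation}

\subsubsection{The deformation equation}
Fix distinct $x_1,\dots,x_r<0$ and apply the constructions above to the measure
\[
\dd\mu_{\mathbf s}(t):=\exp\Bigl(\sum_{j=1}^r\frac{s_j}{x_j-t}\Bigr)\dd\mu(t),\qquad \mathbf s\in\mathbb R^r.
\]
The functions $1/(x_j-t)$ are bounded for $t>0$. Therefore $\mu_{\mathbf s}$ satisfies the same assumptions as $\mu$, all our objects are smooth in $\mathbf s$, and we may differentiate under the integral sign. Write $\pa_j:=\pa/\pa s_j$.

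\begin{lemma}\label{lemkey}
For $z=x_j$ and $x\neq z$ we have, as rational functions of $t$,
\begin{equation}\label{key}
\pa_jK(x,t)=K(x,z)K(z,t)+\Bigl(\frac1{z-x}-\frac1{z-t}\Bigr)K(x,t).
\end{equation}
\end{lemma}

\begin{proof}
The left side is $-\pa_jP(x,t)$, which lies in $\PP_N$. So does the right side: it is $O(t^{N-1})$ at infinity, the pole at $t=x$ is cancelled by the bracket, and the terms singular at $t=z$ add up to $(K(x,z)-K(x,t))/(z-t)$, which is regular there.

It remains to compare scalar products with a fixed $p\in\PP_N$. Both sides give
\[
-\int\frac{K(x,t)\,p(t)}{z-t}\,\dd\mu_{\mathbf s}(t),
\]
the right side by \eqref{orth}, and the left side by the derivative of \eqref{orth} with respect to $s_j$.
\end{proof}

\subsection{Cyclic formul\ae\ for correlators}\label{seccyclic}

\subsubsection{One-point correlators}
Heine's formula states that
\begin{equation}\label{heine}
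Z:=\int\prod_{a<b}(t_a-t_b)^2\prod_{a=1}^N\dd\mu_{\mathbf s}(t_a)=N!\,h_0\cdots h_{N-1}.
\end{equation}
Up to a constant factor, $Z$ is the moment generating function of the variables $\tr(x_j-X)^{-1}$. Hence $W_r=\pa_r\cdots\pa_1\log Z$ at $\mathbf s=0$. As $\pi_n$ is monic, $\pa_1\pi_n\in\PP_n$ is orthogonal to $\pi_n$, and so $\pa_1h_n=h_nG_n(x_1)$. By \eqref{heine} and \eqref{qG},
\begin{equation}\label{W1}
\pa_1\log Z=\sum_{n=0}^{N-1}G_n(x_1)=P(x_1,x_1).
\end{equation}

\subsubsection{Multipoint correlators}
The higher derivatives are now given by Lemma \ref{lemkey}.

\begin{proposition}\label{propcyclic}
For $r\geq2$ and distinct $x_1,\dots,x_r<0$,
\begin{equation}\label{cyclic}
W_r(x_1,\dots,x_r)=-\sum_{(i_1,\dots,i_r)\in\mathcal C_r}
\frac{\tr\bigl(R(x_{i_1})\cdots R(x_{i_r})\bigr)-\delta_{r,2}}{(x_{i_1}-x_{i_2})\cdots(x_{i_r}-x_{i_1})}.
\end{equation}
\end{proposition}

\begin{proof}
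In view of \eqref{trace}, it suffices to show that for all $\mathbf s$ and $2\leq m\leq r$
\begin{equation}\label{induction}
\pa_m\cdots\pa_1\log Z=-\sum_{\gamma\in\mathcal C_m}\prod_{i=1}^mK(x_i,x_{\gamma(i)})-\frac{\delta_{m,2}}{(x_1-x_2)^2}.
\end{equation}
Take $x=x_1$, $z=x_2$ in \eqref{key} and let $t\to x_1$. The bracket equals $\frac{x-t}{(z-x)(z-t)}$, so we get
\[
-\pa_2P(x_1,x_1)=K(x_1,x_2)K(x_2,x_1)+\frac1{(x_1-x_2)^2}.
\]
By \eqref{W1}, this is the case $m=2$.

Next apply $\pa_{m+1}$ to \eqref{induction}, using \eqref{key} with $z=x_{m+1}$ on each factor. The brackets multiply the product belonging to $\gamma$ by
\[
\sum_{i=1}^m\Bigl(\frac1{z-x_i}-\frac1{z-x_{\gamma(i)}}\Bigr)=0.
\]
The remaining terms replace one factor $K(x_i,x_{\gamma(i)})$ by $K(x_i,x_{m+1})K(x_{m+1},x_{\gamma(i)})$, that is, they insert $m+1$ after $i$ in the cycle $\gamma$. Every element of $\mathcal C_{m+1}$ arises in this way exactly once, which gives \eqref{induction} for $m+1$.
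\end{proof}

\subsection{The Laguerre weight and proof of Theorem \ref{thm}}\label{seclaguerre}

From now on $\mathbf s=0$ and $\dd\mu=t^\alpha\e^{-t}\dd t$. We first express the diagonal of $R$ through $W_1=G_0+\dots+G_{N-1}$.

\begin{lemma}\label{lemscale}
We have $R_{11}(x)=1-\bigl(xW_1(x)\bigr)'$.
\end{lemma}

\begin{proof}
We compute the covariance $V(x):=\langle\tr(x-X)^{-1}\,\tr X\rangle_\conn$ in two ways.

Changing $\e^{-\tr X}$ into $\e^{-\lambda\tr X}$ amounts to replacing $X$ by $X/\lambda$, and so turns $W_1(x)$ into $\lambda W_1(\lambda x)$. Differentiation at $\lambda=1$ gives $V(x)=-(xW_1(x))'$.

Now let $y\to-\infty$. Then $\frac{y^2}{y-t}-y=\frac t{1-t/y}$ increases to $t$. Additive constants do not affect a covariance, so $y^2W_2(x,y)\to V(x)$. Moreover $G_n(y)\to0$, hence also $R_{22}(y)=-\beta G_N(y)\pi_{N-1}(y)/\pi_N(y)\to0$, and $R(y)\to\operatorname{diag}(1,0)$ by \eqref{R}. The case $r=2$ of \eqref{cyclic} then yields
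\[
V(x)=\lim_{y\to-\infty}y^2\,\frac{\tr\bigl(R(x)R(y)\bigr)-1}{(x-y)^2}=R_{11}(x)-1.\qedhere
\]
\end{proof}

All entries of $R$ are thus determined by the functions $G_n$, whose expansions involve only the numbers
\[
b_k(n):=\frac1{h_n}\int t^k\pi_n(t)^2\,\dd\mu(t),\qquad k\in\mathbb Z,\quad\alpha+k>-1.
\]
To compute them we use Rodrigues' formula
\begin{equation}\label{rodrigues}
\pi_n(t)=(-1)^nt^{-\alpha}\e^t\frac{\dd^n}{\dd t^n}\bigl(t^{\alpha+n}\e^{-t}\bigr)
=\sum_{i=0}^n(-1)^{n-i}\binom ni\frac{\Gamma(\alpha+n+1)}{\Gamma(\alpha+i+1)}\,t^i.
\end{equation}
For any integer $m>-\alpha-1$, integrating by parts $n$ times gives
\begin{equation}\label{parts}
\int t^m\pi_n(t)\,\dd\mu(t)=n!\binom mn\Gamma(\alpha+m+1),
\end{equation}
where $\binom mn=m(m-1)\cdots(m-n+1)/n!$ also for $m<0$. In particular $h_n=n!\,\Gamma(\alpha+n+1)$ and $\beta=NM$.

\begin{lemma}\label{lemintegral}
For all $\ell\geq0$ (and $\alpha>\ell$ in the last identity),
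\[
b_\ell(n)=B_\ell(n+1,n+1+\alpha),\qquad
\sum_{n=0}^{N-1}b_\ell(n)=A_\ell(N,M),\qquad
b_{-\ell-1}(n)=\frac{b_\ell(n)}{(\alpha-\ell)_{2\ell+1}}.
\]
\end{lemma}

\begin{proof}
Expanding one factor $\pi_n$ by \eqref{rodrigues} and using \eqref{parts}, we find
\begin{equation}\label{difference}
b_k(n)=\sum_{i=0}^n(-1)^{n-i}\binom nif(i)g(i),\qquad
f(i):=\frac{\Gamma(\alpha+k+i+1)}{\Gamma(\alpha+i+1)},\quad g(i):=\binom{k+i}n.
\end{equation}

Let $k=\ell$ and $i=n-j$. The summand vanishes for $j>\ell$, and otherwise it equals
\[
(-1)^j\frac{(n+1-j)_\ell\,(n+1+\alpha-j)_\ell}{j!\,(\ell-j)!}.
\]
This expression is zero for $n<j\leq\ell$, so we may sum it over $0\leq j\leq\ell$. The first identity follows.

The second identity is trivial for $\ell=0$. For $\ell\geq1$, Pascal's rule applied to \eqref{AB} gives
\[
B_\ell(n+1,n+1+\alpha)=A_\ell(n+1,n+1+\alpha)-A_\ell(n,n+\alpha).
\]
Hence the sum telescopes, and $A_\ell(0,\alpha)=0$ because $(-j)_\ell=0$ for $0\leq j<\ell$.

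For the third identity, read \eqref{difference} as $b_k(n)=\Delta^n(fg)(0)$, where $\Delta f(i):=f(i+1)-f(i)$. By induction on the order of the difference,
\[
\Delta^jf(i)=k(k-1)\cdots(k-j+1)\frac{\Gamma(\alpha+k+i+1)}{\Gamma(\alpha+i+j+1)},\qquad
\Delta^{n-j}g(i)=\binom{k+i}j.
\]
The Leibniz rule $\Delta^n(fg)(0)=\sum_j\binom nj\,\Delta^jf(0)\,\Delta^{n-j}g(j)$ therefore gives
\[
\frac{b_k(n)}{\Gamma(\alpha+k+1)}=\sum_{j=0}^n\binom nj\frac{\prod_{p=1}^j(k+p)(k+1-p)}{j!\,\Gamma(\alpha+j+1)}.
\]
Each factor $(k+p)(k+1-p)$ is invariant under $k\mapsto-k-1$. It remains to note that $\Gamma(\alpha+\ell+1)/\Gamma(\alpha-\ell)=(\alpha-\ell)_{2\ell+1}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm}}]
We take Taylor expansions at $u=0$ in the variable $u=x^{-\sigma}$, where $\sigma=\pm$. The function $1/(x-t)$ equals $u/(1-ut)$ if $\sigma=+$ and $1/(u-t)$ if $\sigma=-$. In both cases it is smooth on $u\leq0$, and its $m$th derivative is bounded there by $m!\,t^{\sigma m-1}$. Fix an order $d$. By dominated convergence, for all sufficiently large $\alpha$ the functions $G_n$ and $W_r$ are of class $C^{d+1}$ in the variables $u_i\leq0$, and they may be expanded under the integral sign by
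\[
\frac1{x-t}\sim\sum_{\ell\geq0}\frac{t^\ell}{x^{\ell+1}}\quad(\sigma=+),\qquad\qquad
\frac1{x-t}\sim-\sum_{\ell\geq0}\frac{x^\ell}{t^{\ell+1}}\quad(\sigma=-).
\]
Here and below $\sim$ denotes equality of Taylor coefficients up to order $d$. A cumulant of order at least two vanishes if one of its arguments is the constant $\tr X^0$. Comparing with \eqref{C}, we obtain $W_r\sim C_{r_+,r_-}$, except that $W_1\sim N/x+C_{1,0}$ when $\sigma=+$.

On the other hand, \eqref{qG}, \eqref{W1} and Lemma \ref{lemintegral} give
\begin{align*}
G_n&\sim\sum_{\ell\geq0}\frac{B_\ell(n+1,n+1+\alpha)}{x^{\ell+1}},&
W_1&\sim\sum_{\ell\geq0}\frac{A_\ell(N,M)}{x^{\ell+1}}&&(\sigma=+),\\
G_n&\sim-\sum_{\ell\geq0}\frac{B_\ell(n+1,n+1+\alpha)}{(\alpha-\ell)_{2\ell+1}}\,x^\ell,&
W_1&\sim-\sum_{\ell\geq0}\frac{A_\ell(N,M)}{(\alpha-\ell)_{2\ell+1}}\,x^\ell&&(\sigma=-).
\end{align*}
Since $(xW_1)'=W_1-\sigma u\,\pa_uW_1$, this derivative may be expanded term by term. By \eqref{R} and Lemma \ref{lemscale} we conclude that
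\[
R(x)=\begin{pmatrix}1-(xW_1)'&G_N\\-NM\,G_{N-1}&(xW_1)'\end{pmatrix}\sim R_\sigma(x).
\]

The $(1,1)$ entry shows that $(xC_{1,0})'\sim1-(R_+)_{11}$ and $(xC_{0,1})'\sim1-(R_-)_{11}$. As $xC_{1,0}$ and $xC_{0,1}$ have no constant term, this is \eqref{main1} up to order $d$.

For $r\geq2$, multiply \eqref{cyclic} by $(u_1\cdots u_r)^{2r}\prod_{i<j}(x_i-x_j)^2$. The result is a relation between $W_r$ and the entries of the matrices $R(x_i)$, with coefficients polynomial in $u_1,\dots,u_r$. By continuity it holds for all $u_i\leq0$. Its Taylor expansion up to order $d$ is that of \eqref{main2}, multiplied by the same factor.

Since $d$ is arbitrary, each coefficient of \eqref{main1}, and of \eqref{main2} with denominators cleared, gives an equality valid for all sufficiently large real $\alpha$. Both sides of such an equality are rational functions of $\alpha$, so it holds identically.
\end{proof}

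\begin{remark}
Sections \ref{seckernel} and \ref{seccyclic} use positivity of $\mu_{\mathbf s}$ only to ensure that $\pi_0,\dots,\pi_N$ exist and $h_0,\dots,h_N\neq0$. If $\mu$ is a positive measure on $\mathbb R$ with infinite support and finite moments, and the $x_j$ are complex numbers off the support, this remains true for small $\mathbf s$. Hence the same proof gives \eqref{cyclic} in the generality considered in \cite{YZZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDS}
J.~Baik, P.~Deift and E.~Strahov,
\emph{Products and ratios of characteristic polynomials of random Hermitian matrices},
J. Math. Phys. \textbf{44} (2003), 3657--3670.

\bibitem{B}
M.~Berg\`ere,
\emph{Biorthogonal polynomials for potentials of two variables and external sources at the denominator},
arXiv:hep-th/0404126.

\bibitem{BE}
M.~Berg\`ere and B.~Eynard,
\emph{Determinantal formulae and loop equations},
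arXiv:0901.3273.

\bibitem{BDY}
M.~Bertola, B.~Dubrovin and D.~Yang,
\emph{Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$},
Physica D \textbf{327} (2016), 30--57.

\bibitem{CMOS}
F.~D.~Cunden, F.~Mezzadri, N.~O'Connell and N.~Simm,
\emph{Moments of random matrices and hypergeometric orthogonal polynomials},
Comm. Math. Phys. \textbf{369} (2019), 1091--1145.

\bibitem{CMSV}
F.~D.~Cunden, F.~Mezzadri, N.~Simm and P.~Vivo,
\emph{Large-$N$ expansion for the time-delay matrix of ballistic chaotic cavities},
J. Math. Phys. \textbf{57} (2016), 111901.

\bibitem{DY}
B.~Dubrovin and D.~Yang,
\emph{Generating series for GUE correlators},
Lett. Math. Phys. \textbf{107} (2017), 1971--2012.

\bibitem{F}
P.~J.~Forrester,
\emph{Log-gases and random matrices},
Princeton University Press, 2010.

\bibitem{FS}
Y.~V.~Fyodorov and E.~Strahov,
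\emph{An exact formula for general spectral correlation function of random Hermitian matrices},
J. Phys. A \textbf{36} (2003), 3203--3213.

\bibitem{GGR1}
M.~Gisonni, T.~Grava and G.~Ruzza,
\emph{Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals},
Ann. Henri Poincar\'e \textbf{21} (2020), 3285--3339; arXiv:1912.00525.

\bibitem{GGR2}
M.~Gisonni, T.~Grava and G.~Ruzza,
\emph{Jacobi ensemble, Hurwitz numbers and Wilson polynomials},
Lett. Math. Phys. \textbf{111} (2021), 67; revised version at arXiv:2011.04082.

\bibitem{P}
S.~Pasternack,
\emph{On the mean value of $r^s$ for Keplerian systems},
Proc. Natl. Acad. Sci. USA \textbf{23} (1937), 91--94.

\bibitem{S}
G.~Szeg\H{o},
\emph{Orthogonal polynomials},
4th ed., American Mathematical Society, 1975.

\bibitem{YZZ}
D.~Yang, J.~Zhao and J.~Zhou,
\emph{On determinantal formulas for hermitian random matrices},
arXiv:2606.11958.

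\bibitem{YZ}
D.~Yang and J.~Zhou,
\emph{Grothendieck's dessins d'enfants in a web of dualities. III},
arXiv:2204.11074.

\end{thebibliography}

\end{document}
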